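\documentclass[a4paper,11pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{algorithm,algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newcommand*{\eps}{\varepsilon}
\newcommand*{\F}{\mathcal{F}}
\newcommand*{\U}{\mathcal{U}}
\newcommand*{\one}{\mathbf{1}}
\newcommand*{\ceil}[1]{\lceil #1\rceil}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\simplePack}{\texttt{simple-pack}}
\DeclareMathOperator{\iterPack}{\texttt{iter-pack}}

\title{The Approximation Threshold of\\ Bin Packing with Geometry and Vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider packing rectangles, each carrying $d$ weights, into the fewest unit squares
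so that each of the $d$ weights totals at most 1 in every square.
Khan, Sharma and Sreenivas obtained the asymptotic approximation ratio
$2(1+\ln((d+4)/2))+\eps$, and about $2.919$ for $d=1$.
We show that the best possible ratio is $(1\pm o(1))\ln d$, unless $\mathrm{P}=\mathrm{NP}$.

We first give a randomized algorithm with ratio $H_d+1+\eps$, where $H_d$ is the $d$th harmonic
number. This is $2+\eps$ for $d=1$. For large $d$ the ratio improves to $H_d+o(1)$.
We then prove that ratio $\ln d-O(\ln\ln d)$ is NP-hard to achieve, even without geometry.
Both parts give new results for $d$-dimensional vector bin packing. There we get ratio $H_d+\eps$,
which improves on earlier work for every $d\ge3$, and the previous lower bound was
$\Omega(\log d)$ with an unspecified constant.
The threshold $(1\pm o(1))\ln d$ also holds for cuboids of any fixed dimension.
\end{abstract}

\section{Introduction}

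A loaded container must satisfy two kinds of constraints. The boxes must fit geometrically,
and additive quantities such as mass or cost must stay within their limits.
Khan, Sharma and Sreenivas \cite{KSS} began the study of approximation algorithms
for this common generalization of geometric and vector bin packing.

In $(d_g,d)$ bin packing (BP), the input is a set $I$ of $n$ items.
Item $i$ is a $d_g$-dimensional cuboid with sides at most 1 and weights
$v_1(i),\dots,v_d(i)\in[0,1]$. A set of items is a \emph{configuration} if it has an
axis-parallel non-overlapping packing in the unit cube and each of its $d$ total weights
is at most 1. The task is to partition $I$ into the fewest configurations (bins).
In the variant with rotations, items may be turned by $90^\circ$.
The case $d_g=0$ is $d$-dimensional vector bin packing ($d$-D VBP).
Both $d_g$ and $d$ are constants.
An algorithm has \emph{asymptotic approximation ratio} (AAR) $\rho$ if it uses at most
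$\rho\opt(I)+o(\opt(I))$ bins, in expectation if it is randomized.

\subsection{Our Results}

Let $H_d=1+\frac12+\dots+\frac1d=\ln d+0.577\ldots+o(1)$.
Our first result improves the main theorem of \cite{KSS} for every $d\ge1$
(see Table~\ref{tab}).

\begin{theorem}\label{thm:main}
For every $d\ge1$ and $\eps>0$, $(2,d)$ BP has a randomized polynomial-time algorithm
with AAR $H_d+1+\eps$. For $d\ge3$ it also has one with AAR $H_d+3\sqrt{(\ln d)/d}+\eps$.
Both statements hold with and without rotations.
\end{theorem}

\begin{table}[ht]
\centering
\caption{AARs for $(2,d)$ BP, rounded and with $+\eps$ omitted.}\label{tab}
\begin{tabular}{|l|c|c|c|c|}
\hline & $d=1$ & $d=2$ & $d=3$ & large $d$\\
\hline \cite{KSS}, without rotations & 2.919 & 4.197 & 4.506 & $2\ln d+O(1)$\\
\hline \cite{KSS}, with rotations & 2.811 & 3.833 & 4.197 & $2\ln d+O(1)$\\
\hline Theorem~\ref{thm:main} & 2 & 2.5 & 2.833 & $\ln d+0.577+o(1)$\\
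\hline Lower bound (Theorem~\ref{thm:hard}) & & & & $\ln d-O(\ln\ln d)$\\
\hline
\end{tabular}
\end{table}

Next, we show that the leading term cannot be improved.

\begin{theorem}\label{thm:hard}
There are absolute constants $c_0,d_0$ such that for all $d\ge d_0$ and $d_g\ge0$,
no polynomial-time algorithm for $(d_g,d)$ BP has AAR below $\ln d-c_0\ln\ln d$,
unless $\mathrm{P}=\mathrm{NP}$ (unless $\mathrm{NP}\subseteq\mathrm{BPP}$, for randomized
algorithms). This holds with and without rotations.
\end{theorem}

The analysis behind Theorem~\ref{thm:main} also applies to pure vector packing.

\begin{theorem}\label{thm:vbp}
For every $d\ge2$ and $\eps>0$, $d$-D VBP has a randomized polynomial-time algorithm
with AAR $H_d+\eps$.
\end{theorem}

Finally, a simple deterministic algorithm has AAR $\ln d+O_{d_g}(1)$ for every $d_g$
(Theorem~\ref{thm:simple}). So for each fixed $d_g$, the optimal AAR is determined up to an
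additive $O(\ln\ln d)$. We do not close this last gap, and we do not claim that our ratios
are optimal for small $d$. To our knowledge, the analogous gap is also open for set cover
with sets of size at most $d$ \cite{Trevisan}.

\subsection{Related Work}

We know of no earlier improvement on the ratios of \cite{KSS} for $(2,d)$ BP.
For general $d_g$, that paper obtains AAR $b(1+\ln(d+1)+\eps)$, with $b$ exponential in $d_g$.
Without weights, the best known AAR for rectangles is $1+\ln1.5+\eps$ \cite{BK}.

For $d$-D VBP, Chekuri and Khanna \cite{CK} gave the first logarithmic ratio.
The Round-and-Approx framework of Bansal, Caprara and Sviridenko \cite{BCS} gives
$1+\ln d+\eps$. Bansal, Eli\'a\v{s} and Khan \cite{BEK} obtained $(d+1)/2+\eps$.
They also stated a ratio of about $\ln d+0.81$, but Kulik, Mnich and Shachnai \cite{KMS}
found a flaw in its analysis. The latter authors introduced iterative randomized rounding for
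bin packing. They obtained $4/3+\eps$ for $d=2$, and $1+\ln d-\chi(d)+\eps$ in general,
where $0<\chi(d)<0.001$ for $d\ge3$. Theorem~\ref{thm:vbp} improves on these for all $d\ge3$:
for example, from $2$ to $11/6$ for $d=3$, and from $2.386$ to $25/12$ for $d=4$.

Sandeep \cite{Sandeep} proved $\Omega(\log d)$ hardness for $d$-D VBP. He embedded set cover
instances with sets of size $k$ and pairwise intersections of size at most one \cite{KAR}
into $k^{O(1)}$ dimensions.

The factor 2 in the ratio of \cite{KSS} comes from solving the configuration LP with a
$(2+\eps)$-approximation for the associated knapsack problem \cite{KSSks}.
No PTAS is known for that problem, even when $d=0$ \cite{GGHIKW,KKW}.

\subsection{Technical Contribution}

Our algorithm is the iterative rounding of \cite{KMS}, run on an LP whose benchmark is the
family of packings with a constant number of containers. Such a packing can keep all
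large items of a bin and about half the value of the others. So the factor 2 is lost only
on light items, and we show that this costs only an additive term.

As in \cite{BEK,KMS}, a bin of the optimal solution becomes easy once it has slack in its
weights, and this happens when at most $d$ particular items have been packed.
We add two tools. The first says that, on the remaining items, every dual solution is nearly
dominated by one of constantly many fixed vectors (Lemma~\ref{lem:net}). This is a pointwise
form of the subset-obliviousness of \cite{BCS}. The second compares the adaptive rounding
process with \emph{independent} deletion of items (Lemma~\ref{lem:indep}).
The ratio then reduces to the integral $\int_0^1(1-(1-s)^d)\,\mathrm{d}s/s=H_d$.

For hardness we follow the plan of \cite{Sandeep}, but we must avoid losing a constant factor
in either of its steps. We split the sets of Feige's construction \cite{Feige} at random,
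which makes intersections small and preserves the full $\ln k$ gap.
We then embed the instance into only $k\cdot\mathrm{polylog}\,k$ dimensions, adapting
F\"uredi and Kahn's bound on the dimension of bounded-degree posets \cite{FK}.

\section{Preliminaries and Notation}

We write $[n]=\{1,\dots,n\}$, $x^+=\max(x,0)$, and $y(X)=\sum_{i\in X}y_i$ for any quantity $y$
defined on items. The indicator vector of $X$ is $\one_X$.
A rectangle $i$ has width $w(i)$, height $h(i)$ and area $a(i)$.
We take all side lengths to be positive. (Replacing each length $\ell$ by
$(\ell+\tau)/(1+n\tau)$, where $1/(n\tau)$ exceeds a common denominator of the input,
does not change which sums of at most $n$ lengths exceed 1.)

Following \cite{KSS}, let $\Span(i)=\max(\vol(i),v_1(i),\dots,v_d(i))$.
Every configuration has span at most $d+1$, so $\Span(I)\le(d+1)\opt(I)$.

\begin{lemma}[{\cite[Section 3]{KSS}}]\label{lem:sp}
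Let $b=3$ if $d_g=2$, and $b=4^{d_g}+2^{d_g}$ otherwise.
Cuboids of total volume at most 1 can be packed into $b$ unit cubes in polynomial time.
The polynomial-time algorithm $\simplePack$ packs any set $X$ of items into at most
$b\ceil{2\Span(X)}$ bins.
\end{lemma}

\begin{lemma}[Folklore]\label{lem:rank}
Consider an LP in nonnegative variables, each belonging to one item.
Suppose the variables of each item must sum to at most 1 (or exactly 1), and there are
$r$ other constraints. At an extreme point, at most $r$ items have a fractional variable.
\end{lemma}
\begin{proof}
The number of positive variables exceeds the number of tight item constraints by at most $r$.
Every item contributes at least 0 to this difference, and an item with a fractional variable
contributes at least 1.
\end{proof}

\subsection{Containers}

A \emph{container} is a $W\times H$ rectangle of one of three kinds.
A set $X$ of oriented items \emph{fits} in
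\begin{itemize}
\item a \emph{stack}, if every item has width at most $W$, and $h(X)\le H$;
\item a \emph{row}, if every item has height at most $H$, and $w(X)\le W$;
\item a \emph{$\theta$-area container}, if every item has width at most $\theta W$ and height
at most $\theta H$, and $a(X)\le WH$.
\end{itemize}
In the last case, the Next-Fit-Decreasing-Height algorithm (NFDH) finds an actual packing
if $a(X)\le(1-\theta)^2WH$ \cite{CGJT}. We use the following result of
G\'alvez et al.\ \cite{GGHIKW}, which builds on \cite{JS} and is restated in
\cite[Section 2.1]{KKW}.

\begin{lemma}[Resource augmentation]\label{lem:ra}
For each $\theta>0$ there is an integer $K_0(\theta)$ with the following property.
Suppose rectangles with nonnegative profits can be packed in a $W\times H$ box.
Then a subset with at least $1-\theta$ of the profit fits, without rotation, in at most
$K_0(\theta)$ stacks, rows and $\theta$-area containers that can be packed in a
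$(1+\theta)W\times H$ box. The same holds for a $W\times(1+\theta)H$ box.
\end{lemma}

\section{A Simple Algorithm}

The leading constant 1 can be reached by combining greedy set cover with an assignment LP.
Both ingredients were used for vectors in \cite{CK}.

\begin{theorem}\label{thm:simple}
$(d_g,d)$ BP has a deterministic polynomial-time algorithm that uses at most
$(\ln(d+1)+4b)\opt(I)+1$ bins, with or without rotations.
\end{theorem}
\begin{proof}
Guess $m=\opt(I)$. Let $X$ be the set of items of span greater than $1/(d+1)$.
A configuration has at most $(d+1)^2$ of them. We can therefore list all configurations
within $X$: for each candidate set, try all orientations and all choices of a separating
direction for each pair, and solve the resulting linear system.
Now repeat $\ceil{m\ln(d+1)}$ times: open the configuration of unpacked items of $X$ that has
the largest span. Each step packs at least $1/m$ of the remaining span, which starts at most
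$(d+1)m$. So span at most $m$ remains, and $\simplePack$ packs it into $2bm$ bins.

The items of $I\setminus X$ can be assigned fractionally to $m$ groups so that each group has
volume and weights at most 1. By Lemma~\ref{lem:rank}, an extreme point splits at most
$(d+1)m$ items. Move these into $m$ new groups of at most $d+1$ items each.
All $2m$ groups have volume and weights at most 1, so $2bm$ bins suffice for them.
\end{proof}

\section{Iterative Rounding Framework}\label{sec:frame}

In Sections~\ref{sec:frame} and~\ref{sec:improved} and in the appendices, $d_g=2$, $d\ge1$ and
$m=\opt(I)$. We take $1/\eps$ to be an integer that is large in terms of $d$.
Constants in $O(\cdot)$ may depend on $d$, and those in $O_\eps(\cdot)$ also on $\eps$.
An item is \emph{large} if its span exceeds $\eps^2$, and \emph{light} otherwise.
A configuration has at most $k=(d+1)/\eps^2$ large items.

\subsection{Configuration LP}

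Let $\F$ be the family of sets $C\subseteq I$ whose $d$ total weights are at most 1 and which
fit in at most $K$ stacks, rows and $\eps$-area containers that can be packed in the unit square.
If rotations are allowed, each item may be used in either orientation.
The family $\F$ is closed under taking subsets.
We fix $K=O_\eps(1)$ large enough for Lemmas~\ref{lem:half}, \ref{lem:area} and~\ref{lem:net};
the numbers of containers built in their proofs do not depend on $K$.

\begin{lemma}[Proof in Appendix~\ref{app:cont}]\label{lem:half}
Let $B$ be a configuration, $L$ its set of large items, and $y\in\mathbb{R}^I_{\ge0}$.
Some $C\in\F$ has $y(C)\ge y(L)+\frac12(1-\eps)^3\,y(B\setminus L)$.
\end{lemma}

\begin{lemma}[Proof in Appendix~\ref{app:cont}]\label{lem:area}
Every configuration $B$ has a set $T$ of light items with $a(T)=O(\eps)$ and $B\setminus T\in\F$.
\end{lemma}

\begin{definition}
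A \emph{price vector} is a vector $y\in\mathbb{R}^I_{\ge0}$ such that $y(C)\le1$ for all $C\in\F$
and $y_i\le18\Span(i)$ for all $i\in I$.
\end{definition}

By Lemma~\ref{lem:half}, for every price vector $y$ and configuration $B$ with large items $L$,
\begin{equation}\label{eq:half}
y(L)+\tfrac12y(B\setminus L)\le1+O(\eps).
\end{equation}

\begin{lemma}[Proof in Appendix~\ref{app:ks}]\label{lem:lp}
Given $S\subseteq I$ and demands $\beta\in\{\frac12,1\}^S$, we can compute in polynomial time
configurations $C$, with packings, and numbers $x_C\ge0$ such that
$\sum_{C\ni i}x_C\ge\beta_i$ for all $i\in S$ and
\[ \|x\|_1\le(1+O(\eps))\max_{y}\sum_{i\in S}\beta_iy_i+O(1), \]
where $y$ ranges over price vectors. In particular, $\|x\|_1=O(m)$.
\end{lemma}

\subsection{The Algorithm}

Algorithm~\ref{alg} has a parameter $\tau\ge0$, which will depend only on $d$.
Its first $T_1$ rounds cover light items at half the rate of large items.

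\begin{algorithm}[ht]
\caption{$\iterPack(I,\tau,\eps)$}\label{alg}
\begin{algorithmic}[1]
\State $S_0=I$, \quad $T_1=\ceil{\tau/\eps}$, \quad $T_2=\ceil{\ln(1/\eps)/\eps}$.
\For{$t=0,\dots,T_1+T_2-1$}
\State Let $\beta_t(i)=1/2$ if $t<T_1$ and $i$ is light, and $\beta_t(i)=1$ otherwise.
\State Compute $x^t$ by Lemma~\ref{lem:lp} for $S_t$ and $\beta_t$.
\State Select each configuration $C$ independently with probability $\min(1,\eps x^t_C)$.
\State Open a bin for each selected $C$, and put the still unpacked items of $C$ in it.
\State Let $S_{t+1}$ be the set of unpacked items.
\EndFor
\State Pack $S_{T_1+T_2}$ with $\simplePack$.
\end{algorithmic}
\end{algorithm}

An item $i\in S_t$ survives round $t$ with probability at most $e^{-\eps\beta_t(i)}$. Hence
\[ \Pr[i\in S_t]\le\pi_t(i):=\exp\Big(-\eps\sum_{s<t}\beta_s(i)\Big). \]
The final residual set has expected span at most $\eps(d+1)m$. So the expected number of bins is
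at most
\begin{equation}\label{eq:cost}
\eps\sum_t\E\|x^t\|_1+O(\eps)m+3.
\end{equation}

\subsection{Comparison with Independent Deletion}

\begin{definition}
A \emph{test function} is a function on $[0,1]^I$ of the form
\[ f(z)=\sum_g\Big(1-\prod_l(1-a_{gl}\cdot z)^+\Big), \]
with at most $2m$ terms $g$ and at most $d+1$ factors $l$ in each term. The vectors $a_{gl}$
must be nonnegative, with $\|a_{gl}\|_1\le2$ and $\sum_{g,l}a_{gl}(i)\le\Span(i)/\eps^2$
for each item $i$.
\end{definition}

\begin{lemma}\label{lem:indep}
For every fixed test function $f$ and every $t\le T_1+T_2$, there is a random variable $\xi\ge0$
with $\E\xi=O_\eps(\sqrt m)$ and
$f(\one_{S_t})\le f(\pi_t)+O(\eps\ln(1/\eps))m+\xi$.
\end{lemma}
\begin{proof}
For $s\le t$ let $z_s(i)=\one_{S_s}(i)\,\pi_t(i)/\pi_s(i)$. Then $z_0=\pi_t$ and $z_t=\one_{S_t}$.
Fix $s<t$, condition on the rounds before round $s$, and let
$\bar z(i)=\one_{S_s}(i)\,\pi_t(i)/\pi_{s+1}(i)$. In every coordinate,
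\[ z_{s+1}\le\bar z\le1,\qquad \E z_{s+1}\le z_s,\qquad 0\le\bar z-z_s\le\eps. \]
Consider one term of $f$, with factors $X_l(z)=(1-a_{gl}\cdot z)^+$, and put $\bar X_l=X_l(\bar z)$.
Since $X_l(z_{s+1})\ge\bar X_l\ge0$, expanding the product gives
\[ \prod_lX_l(z_{s+1})\ge\prod_l\bar X_l
+\sum_l\big(X_l(z_{s+1})-\bar X_l\big)\prod_{l'\ne l}\bar X_{l'}. \]
Each $X_l$ is convex and nonincreasing, so $\E X_l(z_{s+1})\ge X_l(z_s)$.
The expectation of the right side is therefore at least its value with $z_s$ in place of $z_{s+1}$.
That value is at least $\prod_lX_l(z_s)-O(\eps^2)$, because $0\le X_l(z_s)-\bar X_l\le2\eps$.
Summing over terms,
\[ \E f(z_{s+1})\le f(z_s)+O(\eps^2)m. \]
Changing whether one configuration is selected changes $f(z_{s+1})$ by at most $(d+1)/\eps^2$.
By the Efron--Stein inequality \cite[Theorem 3.1]{BLM}, the conditional variance of $f(z_{s+1})$
is at most $\eps\|x^s\|_1(d+1)^2/\eps^4=O_\eps(m)$.
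Let $\xi$ be the sum over $s<t$ of the absolute deviation of $f(z_{s+1})$ from its conditional mean.
The lemma follows, as $t\eps^2=O(\eps\ln(1/\eps))$.
\end{proof}

\section{Improved Approximation Algorithms}\label{sec:improved}

Fix an optimal packing, let $B$ range over its $m$ bins, and orient each item as in this packing.
We will bound $\|x^t\|_1$ by the maximum of constantly many test functions.
The constructions in this section are used only in the analysis.

\subsection{Getting Slack}

Let $\sigma=1/(4k)\le\eps^2$. A set of items is \emph{loose} if each of its $d$ total weights is
at most $1-\sigma$, and it either can be packed in a $(1-\eps)\times1$ box or has total height
at most 1. A coordinate $j$ is \emph{soft} for $B$ if the light items of $B$ have total $j$th
weight at least $\eps$. The bin $B$ is \emph{firm} if it has no soft coordinate.
The next lemma uses the strip-cutting idea of \cite{JP,KSS}.

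\begin{lemma}\label{lem:split}
Each bin $B$ can be partitioned into a set $R_B$ of large items, two loose sets $A_B$ and $A'_B$,
and a set of span $O(\eps)$. Here $|R_B|\le d$, and $|R_B|\le d-1$ if $B$ is not firm.
\end{lemma}
\begin{proof}
Treat each coordinate $j$ separately, starting each time from all of $B$.
If $j$ is soft, sort the light items by nonincreasing $v_j(i)/\Span(i)$ and discard the shortest
prefix $D$ with $v_j(D)\ge\eps^2$. Then $v_j(D)\le2\eps^2$ and $v_j(D)/\Span(D)\ge\eps/(d+1)$,
so $\Span(D)\le2(d+1)\eps$.
If $j$ is not soft and $v_j(B)>1/2$, the large items have total $j$th weight at least $1/4$.
One of them has $v_j(i)\ge\sigma$, and we put it in $R_B$.
After all these removals, every total weight is at most $1-\sigma$.

Divide the bin into $1/\eps$ equal vertical strips. For some strip, the items with a vertical edge
in its interior have span at most $2\eps(d+1)$. Discard them.
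Let $A'_B$ be the remaining items that cross this strip; their total height is at most 1.
The other remaining items avoid the strip and form $A_B$.
\end{proof}

\subsection{Rounding the Prices}

\begin{lemma}\label{lem:net}
There is a set $\U\subseteq\mathbb{R}^I_{\ge0}$ of size $O_\eps(1)$ such that:
\begin{enumerate}
\item[(i)] Each $u\in\U$ vanishes outside the sets $A_B,A'_B$, has total at most 1 on each of
them, and satisfies $u_i\le18\Span(i)$.
\item[(ii)] For each price vector $y$, some $u\in\U$ satisfies
$\sum_B\sum_{i\in B\setminus R_B}(y_i-u_i)^+\le O(\eps)m+O_\eps(1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $A$ range over the $2m$ loose sets $A_B,A'_B$. Since $y_i\le18\Span(i)$, we may discard items
of total span $O(\eps)m$ and give them $u_i=0$. This includes the items discarded in
Lemma~\ref{lem:split}. Steps 1 and 2 do not depend on $y$.

\smallskip\noindent\textbf{Step 1: containers.}
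For $\delta$ with $1/\delta$ an integer, put
\[ k'=(d+1)/\delta,\qquad\theta=\eps/(4k'),\qquad K_1=K_0(\theta)+k',\qquad\delta'=\eps/K_1. \]
Iterating $\delta\mapsto\delta'$ from $\delta=1$ gives $1/\eps$ disjoint intervals $(\delta',\delta]$.
Fix one for which the items with span in the interval have total span at most $\eps\Span(I)$,
and discard these items. Call an item \emph{coarse} if its span exceeds $\delta$, and \emph{fine}
if its span is at most $\delta'$. Each $A$ has at most $k'$ coarse items.

We put each $A$ into at most $K_1$ containers whose widths are multiples of $\gamma=\eps/(2K_1)$.
Each coarse item gets a stack of its own. We call this a \emph{slot} and treat it as a fourth
kind of container. If $h(A)\le1$, use slots of width 1 and one stack of width 1 for the fine items.

Otherwise apply Lemma~\ref{lem:ra} with span as profit, and discard the items it omits.
The containers occupy width at most $1-3\eps/4$.
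Split the coarse items off their stacks and rows into slots.
Coarse items in area containers have total width at most $k'\theta=\eps/4$, so we move them to slots
placed side by side on the right. Drop empty containers. Everything now lies within width
$1-\eps/2$. Order the containers by their left edges and shift the $r$th one right by
$(r-1)\gamma$. This makes room to round all widths up to multiples of $\gamma$.

Give each container $c$ a \emph{budget} $(V_1,\dots,V_d)$, where $V_j$ is the least multiple of
$\sigma/K_1$ that is greater than the $j$th weight of its contents.
As $A$ is loose, the budgets of its containers sum to at most 1 in each coordinate.

\smallskip\noindent\textbf{Step 2: leaders.}
We apply linear grouping \cite{FL} to the containers.
Partition them by kind, width and budget into $Q=O_\eps(1)$ classes, and let $g=\ceil{\eps m/Q}$.
List a class as $c_1,\dots,c_p$ by nondecreasing height. The \emph{leader} of $c_r$ is
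$c_r^+=c_{\min(p,\,g\ceil{r/g})}$. There are at most $Q\ceil{2mK_1/g}=O_\eps(1)$ leaders.

For a $W\times H$ container $c$, we define a set $E_c\subseteq I$ of \emph{eligible} items and
loads $s_c(i)\in\mathbb{R}^{d+1}_{\ge0}$.
For a slot, the eligible items are those that fit in it alone within its budget, and
$s_c(i)=(1,0,\dots,0)$. For the other kinds, they are the fine items that obey the restriction on
individual sides, and
\[ s_c(i)=\big(s_0,\;v_1(i)/V_1,\;\dots,\;v_d(i)/V_d\big). \]
Here $s_0$ is $h(i)/H$ for a stack, $w(i)/W$ for a row, and $a(i)/(WH)$ for an $\eps$-area container.
Any $X\subseteq E_c$ with $s_c(X)\le\one$ fits in $c$ within its budget, and the contents of $c$
form such a set. Within a class, greater height enlarges $E_c$ and does not increase $s_c$.

\smallskip\noindent\textbf{Step 3: the value of a container.}
Given a price vector $y$, define
\[ \phi(c)=\min\Big\{\|\lambda\|_1:\ \lambda\in\mathbb{R}^{d+1}_{\ge0},\
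\sum_{i\in E_c}(y_i-\lambda\cdot s_c(i))^+\le3\Big\}. \]
Within a class, $\phi$ is nondecreasing in the height. We claim that
\begin{equation}\label{eq:phi}
\phi(c)\le2\ \text{ for all }c,\qquad\sum_{c\text{ of }A}\phi(c)\le1+O(\eps)\ \text{ for all }A.
\end{equation}
To see this, empty the containers of $A$ and refill them one at a time.
The set $Z$ of items used so far always belongs to $\F$, so $y(Z)\le1$.
For the next container $c$, let $\nu$ be the value of the LP
\[ \max\Big\{\sum_iy_ix_i:\ x\in[0,1]^{E_c\setminus Z},\ \sum_ix_is_c(i)\le\one\Big\}. \]
For a slot this LP has an integral optimum. Otherwise an optimal extreme point has at most $d+1$
fractional items, all of them fine. So we can fill $c$ with items of total price at least
$\nu-18(d+1)\delta'$. This price is at most 1, so $\nu\le2$.
LP duality gives $\lambda\ge0$ with
\[ \|\lambda\|_1+\sum_{i\in E_c\setminus Z}(y_i-\lambda\cdot s_c(i))^+=\nu. \]
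The corresponding sum over all of $E_c$ is at most $\nu+y(Z)\le3$. Hence $\phi(c)\le\nu$.
Adding over the containers of $A$ gives $\sum_c\phi(c)\le1+18(d+1)K_1\delta'$, which proves
\eqref{eq:phi}.

In each class, $\phi(c_r^+)\le\phi(c_{r+g})$ for $r\le p-g$. Summing over all containers,
\begin{equation}\label{eq:tele}
\sum_c\big(\phi(c^+)-\phi(c)\big)\le2gQ\le2\eps m+O_\eps(1).
\end{equation}

\smallskip\noindent\textbf{Step 4: the vector $u$.}
For each leader $c^+$, take a vector attaining $\phi(c^+)$ and round its entries up to multiples of
$\eps/K_1$. Call the result $\lambda_{c^+}$. For an item $i$ that Step 1 put in container $c$, let
$\tilde u_i=\lambda_{c^+}\cdot s_{c^+}(i)$. As $y$ varies, only $O_\eps(1)$ vectors $\tilde u$ arise.

By the definition of $\phi$, the sum of $(y_i-\tilde u_i)^+$ over undiscarded items is at most
three times the number of leaders. The contents of $c$ have $\tilde u$-value at most
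$\|\lambda_{c^+}\|_1\le\phi(c^+)+(d+1)\eps/K_1$. So \eqref{eq:phi} and \eqref{eq:tele} give
\[ \sum_A(\tilde u(A)-1)^+\le O(\eps)m+O_\eps(1). \]
On each $A$ with $\tilde u(A)>1$, scale $\tilde u$ down to total 1. This adds at most the last
quantity to the error in (ii). Finally, truncate each entry at $18\Span(i)$, which adds no error.
Let $\U$ be the set of vectors obtained in this way.
\end{proof}

\subsection{AAR of the Algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $u\in\U$, let $u_B$ agree with $u$ on $B$ and vanish elsewhere, so $\|u_B\|_1\le2$.
Put $P_B(z)=\prod_{i\in R_B}(1-z_i)$ and $f_u=\sum_Bf_{u,B}$, where
\[ f_{u,B}(z)=\begin{cases}
1-P_B(z)\,(1-u_B\cdot z)^+&\text{if $B$ is firm,}\\
1-P_B(z)\,(1-\frac12u_B\cdot z)+\frac12u_B\cdot z&\text{otherwise.}
\end{cases} \]
Each $f_u$ is a test function, by Lemma~\ref{lem:net}(i) and because the items of $R_B$ are large.

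Let $y$ be a price vector, take $u$ from Lemma~\ref{lem:net}(ii), and put
$e_B=\sum_{i\in B\setminus R_B}(y_i-u_i)^+$. We claim that for every $S\subseteq I$,
\begin{equation}\label{eq:bin}
y(B\cap S)\le f_{u,B}(\one_S)+e_B+O(\eps).
\end{equation}
Note first that $y((B\setminus R_B)\cap S)\le u(B\cap S)+e_B$.

Suppose $B$ is firm. The set $T$ of Lemma~\ref{lem:area} has $\Span(T)\le a(T)+d\eps=O(\eps)$,
so $y(B)\le1+O(\eps)$. If $S$ meets $R_B$, then $f_{u,B}(\one_S)=1$. Otherwise
$f_{u,B}(\one_S)=\min(1,u(B\cap S))$. In both cases \eqref{eq:bin} holds.

Suppose $B$ is not firm. If $S$ misses $R_B$, then $f_{u,B}(\one_S)=u(B\cap S)$ and
\eqref{eq:bin} holds. Otherwise $f_{u,B}(\one_S)=1+\frac12u(B\cap S)$, while \eqref{eq:half} gives
\begin{align*}
y(B\cap S)&\le\big[y(R_B)+\tfrac12y(B\setminus R_B)\big]+\tfrac12y((B\setminus R_B)\cap S)\\
&\le1+O(\eps)+\tfrac12u(B\cap S)+e_B.
\end{align*}
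This proves \eqref{eq:bin}.

For $t<T_1$, Lemma~\ref{lem:lp} and \eqref{eq:half} give $\|x^t\|_1\le(1+O(\eps))m+O(1)$.
For $t\ge T_1$, we sum \eqref{eq:bin} over $B$, use Lemma~\ref{lem:lp}, and apply
Lemma~\ref{lem:indep} to each of the $O_\eps(1)$ functions $f_u$. This gives
\[ \E\|x^t\|_1\le\max_{u\in\U}f_u(\pi_t)+O(\eps\ln(1/\eps))m+O_\eps(\sqrt m). \]
Let $p=e^{-\tau}$ and $s=e^{-\eps(t-T_1)}$. Then $\pi_t(i)\le ps$ for large items and
$\pi_t(i)\le\sqrt p\,s$ for all items. Below we choose nondecreasing functions
$g_B:[0,1]\to[0,3]$ with $f_{u,B}(\pi_t)\le g_B(s)$ for all $u\in\U$ and $t\ge T_1$.
They satisfy $\eps\sum_{r\ge0}g_B(e^{-\eps r})\le3\eps+\int_0^1g_B(s)\,\mathrm{d}s/s$.
By \eqref{eq:cost}, the expected number of bins is then at most
\begin{equation}\label{eq:final}
\Big(\tau+\max_B\int_0^1g_B(s)\frac{\mathrm{d}s}{s}+O(\eps\ln(1/\eps))\Big)m+O_\eps(\sqrt m).
\end{equation}

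For the first ratio take $\tau=0$. For a firm bin use
\[ g_B(s)=1-(1-s)^d(1-2s)^+\le1-(1-s)^d+2s(1-s)^d. \]
The integral is at most $H_d+2/(d+1)\le H_d+1$.
Any other bin has $|R_B|\le d-1$, so we can use $g_B(s)=1-(1-s)^d+s$. The integral is $H_d+1$.

For the second ratio take $p=(\ln d)/d$, and use $g_B(s)=1-(1-ps)^d+2\sqrt p\,s$ for every bin. Then
\[ \tau+\int_0^1g_B(s)\frac{\mathrm{d}s}{s}
=H_d+\int_p^1\frac{(1-x)^d}{x}\,\mathrm{d}x+2\sqrt p
\le H_d+\frac{e^{-pd}}{pd}+2\sqrt p\le H_d+3\sqrt p. \]
Rescaling $\eps$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vbp}]
View each vector as a non-rotatable rectangle of width 1, with its last coordinate as height and
the other $d-1$ coordinates as weights. Run $\iterPack$ with $\tau=0$.
Every bin is a single stack, so $y(B)\le1$ for each price vector, and \eqref{eq:bin} holds with
the formula for firm bins. All items cross every vertical strip, so $A_B$ is empty and
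$\|u_B\|_1\le1$. Also $|R_B|\le d-1$. Hence \eqref{eq:final} applies with $g_B(s)=1-(1-s)^d$.
\end{proof}

\section{Hardness of Approximation}

It suffices to prove Theorem~\ref{thm:hard} for $d$-D VBP, because giving every item side lengths
$1/n$ makes the geometry irrelevant. Notation in this section is independent of the previous ones.

\subsection{From Set Systems to Vectors}

In an indexed family of sets, two distinct elements are \emph{neighbors} if some set contains both.
A \emph{clique} is a set of pairwise neighbors.

\begin{lemma}\label{lem:embed}
Fix $s,f\ge2$. Consider a family of sets of size at most $s$ on $n\ge2$ elements, each element
lying in at most $f$ sets. In polynomial time we can map the elements to vectors of dimension
$O(sf^3\log(sf))$ so that the configurations are exactly the cliques.
If any two sets share at most $\lambda\ge1$ elements, then every clique that is not contained in
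a set has size at most $f^2\lambda$.
\end{lemma}
\begin{proof}
Every element has fewer than $sf$ neighbors. Greedily partition the elements into $sf$
\emph{classes}, none containing two neighbors. Each set meets each class at most once, so an element
has at most $f$ neighbors in each class. Also greedily assign \emph{colors} from $[(sf)^2]$ so that
elements with a common neighbor get different colors.

Choose $O(f^2\log(sf))$ sets $\Gamma$ of colors such that, for every color and every list of
at most $f$ other colors, some $\Gamma$ contains the first and none of the others.
A random set of density $1/(f+1)$ meets one such requirement with probability at least
$1/(e(f+1))$, and there are at most $(sf)^{2f+2}$ requirements.
So the sets exist, and we find them in constant time.

Fix an order of the elements. For each class and each $\Gamma$, let $Y$ be the elements of the class
with color in $\Gamma$. We create two coordinates, one for each of the two rankings
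$\rho:Y\to[|Y|]$ given by the order and its reverse. With $\kappa=1/(2n)$, the entry of $x$ is
\[ 1-\kappa^{\rho(x)}\ \text{ if }x\in Y,\qquad\kappa^{\mu(x)}/n\ \text{ if }x\notin Y. \]
Here $\mu(x)$ is the largest rank of a neighbor of $x$ in $Y$, or 0 if there is none.

A clique has at most one element of $Y$. If it has none, its entries sum to at most 1.
If it contains $x\in Y$, its other elements $x'$ have $\mu(x')\ge\rho(x)$, and again the sum is
at most 1.

Conversely, let $x\ne x'$ be non-neighbors. The neighbors of $x'$ in the class of $x$ have distinct
colors, and there are at most $f$ of them. So for some $\Gamma$, the set $Y$ contains $x$ and at most
one neighbor of $x'$. If $x'\in Y$, both entries exceed $1/2$. Otherwise $\mu(x')<\rho(x)$ in one
of the two rankings, and the entry of $x'$ is at least $2\kappa^{\rho(x)}$.
Either way, $x$ and $x'$ cannot share a bin.

Finally, let $C$ be a clique with $|C|\ge2$ that is contained in no set. For any set $S$, pick
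$x\in C\setminus S$. The at most $f$ sets containing $x$ cover $C$, so $|C\cap S|\le f\lambda$.
As $C$ is covered by at most $f$ sets, $|C|\le f^2\lambda$.
\end{proof}

\subsection{The Reduction}

A \emph{label cover} instance consists of a bipartite graph on $U\cup V$, alphabets $A$ and $Z$,
and a map $\pi_{uv}:A\to Z$ for each edge. A labeling gives each $u\in U$ a label $a_u\in A$
and each $v\in V$ a label $z_v\in Z$. It satisfies the edge $uv$ if $\pi_{uv}(a_u)=z_v$.

\begin{lemma}[{\cite{ALMSS,Raz}; see \cite[Section 2]{Feige}}]\label{lem:lc}
There is $c\in(0,1]$ such that the following is NP-hard for every fixed $r\ge1$.
Given an instance with $|A|=7^r$, $|Z|=2^r$, all degrees in $U$ equal to $3^r$ and all degrees in
$V$ equal to $5^r$, decide whether all edges can be satisfied, or at most a $2^{-cr}$ fraction.
\end{lemma}

Let $d$ be large. As in \cite{Trevisan}, we keep the label cover parameters polylogarithmic in the
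set size. Let $r$ be the least integer with $\delta:=2^{-cr}\le(\ln d)^{-7}$, and put
\[ k=5^r,\qquad Q=k|A|=35^r,\qquad N=\lfloor d/Q^6\rfloor,\qquad\ell=\ln(N/Q^6). \]
Then $(\ln d)^7\le Q\le(\ln d)^{O(1)}$. Hence $\ell=\ln d-O(\ln\ln d)$ and $\ell+1\le\ln d$.

A \emph{point} is a pair of maps $\alpha:Z\to[k]$ and $\beta:[k]\times A\to[N]$.
The map $\alpha$ plays the role of Feige's partition system \cite{Feige}. The map $\beta$ splits each
set into $N$ parts; small intersections were also obtained by a random construction in \cite{KAR}.
A \emph{pattern} consists of maps $\pi_1,\dots,\pi_k:A\to Z$ and sets $T_{j,a}\subseteq[N]$ for
$j\in[k]$, $a\in A$. It \emph{covers} the point $(\alpha,\beta)$ if $\alpha(\pi_j(a))=j$ and
$\beta(j,a)\in T_{j,a}$ for some $j,a$.

\begin{lemma}\label{lem:gadget}
There is a list $P$ of $N^2$ points with the following properties.
\begin{enumerate}
\item[(a)] For $(j,a)\ne(j',a')$ and $t,t'\in[N]$, at most $Q$ points have
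$\beta(j,a)=t$ and $\beta(j',a')=t'$.
\item[(b)] If a pattern misses a uniformly random point with probability $\omega\ge16Q/N$,
then it misses at least $\omega N^2/2$ points of $P$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose the points independently and uniformly. Property (a) fails with probability at most
$Q^2N^2\binom{N^2}{Q}N^{-2Q}\le Q^2N^2/Q!$. By the Chernoff bound, (b) fails for a given pattern
with probability at most $e^{-\omega N^2/8}\le e^{-2QN}$, and there are $|Z|^Q2^{QN}\le4^{QN}$ patterns.
Both failure probabilities tend to 0 as $d$ grows.
\end{proof}

The list $P$ depends only on $d$, so we find it by exhaustive search.
Given a label cover instance, number the neighbors of each $v\in V$ as $u_1(v),\dots,u_k(v)$.
Our set system has ground set $V\times P$. For $u\in U$, $a\in A$ and $t\in[N]$, it has the set
\[ S(u,a,t)=\big\{(v,(\alpha,\beta)):\ u=u_j(v),\ \alpha(\pi_{uv}(a))=j,\ \beta(j,a)=t
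\text{ for some }j\big\}. \]
Each element lies in at most $Q$ sets. By (a), each set has size at most $3^rNQ\le NQ^2$, and two
sets share at most $3^rQ\le Q^2$ elements. Lemma~\ref{lem:embed} gives vectors of dimension
$O(NQ^5\log d)\le d$, which we pad with zeros. Every bin is contained in a set or has at most
$Q^4$ items. Let $M=N|U|$.

\subsection{Analysis of the Reduction}

\begin{lemma}\label{lem:yes}
If all edges can be satisfied, then $M$ bins suffice.
\end{lemma}
\begin{proof}
Take the $M$ sets $S(u,a_u,t)$ given by a satisfying labeling. For an element $(v,(\alpha,\beta))$,
let $j=\alpha(z_v)$ and $u=u_j(v)$. The element lies in $S(u,a_u,\beta(j,a_u))$.
\end{proof}

\begin{lemma}\label{lem:no}
If at most a $\delta$ fraction of the edges can be satisfied, then more than $\ell M$ bins are needed.
\end{lemma}
\begin{proof}
Suppose that at most $\ell M$ bins suffice. For each bin that is contained in a set, choose one
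such set. Since $|U|\le Q|V|$, the number of elements outside the chosen sets is at most
\begin{equation}\label{eq:uncov}
\ell MQ^4\le\ell NQ^5|V|.
\end{equation}
Let $x_{u,a}$ be the fraction of $t\in[N]$ for which $S(u,a,t)$ is chosen, and let
$x_u=\sum_ax_{u,a}$. Averaging over $U$ gives $\E_ux_u\le\ell$.

At a vertex $v\in V$, the chosen sets define a pattern. Write $u_j=u_j(v)$ and $\pi_j=\pi_{u_jv}$.
A point is missed if, for each $z\in Z$ and with $j=\alpha(z)$, no $a\in\pi_j^{-1}(z)$ has
$\beta(j,a)\in T_{j,a}$. For different $z$, these events depend on disjoint entries of $\alpha$
and $\beta$. So a uniformly random point is missed with probability
\[ \omega_v=\prod_{z\in Z}(1-q_{v,z}),\quad\text{where}\quad
q_{v,z}=\frac1k\sum_{j=1}^k\Big(1-\prod_{a\in\pi_j^{-1}(z)}(1-x_{u_j,a})\Big). \]
The $j$th summand is at most $\min(1,\sum_{a\in\pi_j^{-1}(z)}x_{u_j,a})$.
Put $\ell_v=\sum_zq_{v,z}$ and $\mu_v=\max_zq_{v,z}$. The graph is biregular, so
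$\E_v\ell_v\le\E_ux_u\le\ell$.

Next we bound $\E_v\mu_v$. Call $u$ \emph{heavy} if $x_u>1/\sqrt\delta$. At most an $\ell\sqrt\delta$
fraction of $U$ is heavy. Label each $v$ by a $z$ attaining $\mu_v$. Label each non-heavy $u$ at
random, using $a$ with probability at least $\sqrt\delta\,x_{u,a}$. The expected fraction of satisfied
edges is at least $\sqrt\delta\,(\E_v\mu_v-\ell\sqrt\delta)$. It is also at most $\delta$, so
$\E_v\mu_v\le(\ell+1)\sqrt\delta$. By Markov's inequality and the choice of $\delta$,
\[ \Pr_v[\ell_v\le\ell+1]\ge\frac1{\ell+1},\qquad
\Pr_v\Big[\mu_v>\frac1{\ell+1}\Big]\le(\ell+1)^2\sqrt\delta\le\frac1{2(\ell+1)}. \]
So at least $|V|/(2(\ell+1))$ vertices have both $\ell_v\le\ell+1$ and $\mu_v\le1/(\ell+1)$.
Since $1-q\ge e^{-q-q^2}$ for $0\le q\le1/2$, each of them satisfies
\[ \omega_v\ge e^{-(1+\mu_v)\ell_v}\ge e^{-\ell-2}=\frac{Q^6}{e^2N}\ge\frac{16Q}{N}. \]
By Lemma~\ref{lem:gadget}(b), at least $NQ^6|V|/(4e^2(\ell+1))$ elements lie outside the chosen sets.
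This contradicts \eqref{eq:uncov}, because $Q\ge(\ln d)^7>4e^2\ell(\ell+1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
For fixed $d$, the reduction is deterministic and runs in polynomial time.
Bins have bounded size, so taking disjoint copies of the label cover instance makes the optimum
arbitrarily large. By Lemmas~\ref{lem:yes} and~\ref{lem:no}, an algorithm with AAR below
$\ell=\ln d-O(\ln\ln d)$ then distinguishes the two cases of Lemma~\ref{lem:lc}.
A randomized algorithm does so with constant probability and one-sided error, by Markov's inequality.
\end{proof}

\appendix
\section{Existence of Container Packings}\label{app:cont}

Lemma~\ref{lem:half} is a variant of the structural theorem of \cite{KSSks}, and it uses a shifting
argument as in \cite{GGHIKW}. Lemma~\ref{lem:area} is a variant of the structural lemma of
\cite{BCJPS}. We give proofs because we must keep every large item, however thin it is.

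\begin{proof}[Proof of Lemma~\ref{lem:half}]
Fix a packing of $B$. For $F\subseteq B$, the lines through the edges of the items of $F$ cut the bin
into horizontal \emph{bands}, and also into vertical bands. Divide each band into $1/\eps$ equal
parallel \emph{lanes}. Let $F_0=L$. Obtain $F_{s+1}$ from $F_s$ by adding every item whose interior
contains a crossing point of the lane boundaries of $F_s$.
Then $|F_s|=O_\eps(1)$ for $s\le1/\eps$. Fix $s<1/\eps$ with
$y(F_{s+1}\setminus F_s)\le\eps\,y(B\setminus L)$.

Give each item of $F_s$ its own stack. Each item of $B\setminus F_{s+1}$ lies inside a horizontal or
a vertical lane of $F_s$. By symmetry, assume that those inside horizontal lanes carry at least half
of $y(B\setminus F_{s+1})$, and keep only these. In each horizontal band, delete the items of the lane
of least value. The items of $F_s$ divide the band into at most $|F_s|+1$ boxes, and the contents of
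each box now need at most $1-\eps$ of its height. Apply Lemma~\ref{lem:ra} with $\theta=\eps$ in each
box. We obtain $O_\eps(1)$ containers holding a subset of $B$ of value at least
\[ y(F_s)+\tfrac12(1-\eps)^2y(B\setminus F_{s+1})\ge y(L)+\tfrac12(1-\eps)^3y(B\setminus L).\qedhere \]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:area}]
Fix a packing of $B$. We use thresholds $\delta'<\delta$, where $\delta'$ is a function of
$d,\eps,\delta$ chosen at the end. In this proof, \emph{bounded} means bounded by a function of
$d,\eps,\delta$ that does not involve $\delta'$.
Iterating $\delta\mapsto\delta'$ from $\delta=\eps$ gives $1/\eps$ disjoint intervals.
For one of them, the light items with a side in $(\delta',\delta]$ have area at most $2\eps$.
Delete these items.

Call an item \emph{rigid} if it is large or both its sides exceed $\delta$. The number of rigid items
is bounded. Every other item is \emph{wide} ($w>\delta$, $h\le\delta'$), \emph{tall}
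($h>\delta$, $w\le\delta'$) or \emph{small} ($w,h\le\delta'$). Set the small items aside.
Until Step 4, we may slice wide items horizontally and tall items vertically.

\smallskip\noindent\textbf{Step 1: few lengths.}
The wide items have total height at most $1/\delta$. Sort them by nonincreasing width and slice them
into groups of height $\eps$, the last possibly shorter. Delete the first group. Round up the widths
in each other group to their maximum, and move the group into the space of the previous one.
Treat tall items symmetrically. We lose area at most $2\eps$.
Call the rounded slices and the rigid items \emph{pieces}. Their total area is at most that of the
original wide, tall and rigid items. Call wide and rigid pieces \emph{broad}.
The broad pieces have a bounded number of widths, and the tall pieces a bounded number of heights.

\smallskip\noindent\textbf{Step 2: few $x$-coordinates.}
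Write $P\prec P'$ if the right edge of piece $P$ is at or to the left of the left edge of $P'$,
regardless of their $y$-coordinates. A chain in this order has at most $\ell=k+\ceil{1/\delta}$ broad
pieces. Let $\Sigma$ be the set of sums of at most $\ell$ widths of broad pieces, including 0.
Its size is bounded. Put $\gamma=\eps/|\Sigma|$, and delete the parts of tall pieces that lie in the
strips $[s,s+\gamma]\times[0,1]$ for $s\in\Sigma$. This loses area at most $\eps$.
From now on, $\prec$ refers to the positions at this moment.

Consider a chain that contains a tall piece, and let $\beta$ be the total width of its broad pieces.
If $s\in\Sigma$ is the total width of the broad pieces before the tall piece, then the tall piece lies
within $[s,s+1-\beta]\times[0,1]$. It was not deleted, so $1-\beta>\gamma$.

Now narrow each tall piece to $1-\eps$ times its width, losing area at most $\eps$.
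Let $\gamma'=\eps\gamma/(\ell+1)$. The \emph{length} of a chain is the total width of its pieces,
where the width of each maximal run of tall pieces is rounded up to a multiple of $\gamma'$.
Its \emph{open length} is defined in the same way, except that a run at the end of the chain is not
rounded. Every chain has length at most 1. This is clear if it has no tall piece, and otherwise
its length is at most $\beta+(1-\eps)(1-\beta)+\eps\gamma\le1$.

Keep all $y$-coordinates. For each piece $P$, consider the chains, possibly empty, whose pieces all
precede $P$. Move the left edge of $P$ to the maximum length of these chains if $P$ is broad, and to
their maximum open length if $P$ is tall. Appending $P$ to a maximizing chain gives a chain whose
open length is the new right edge of $P$. Hence $P$ stays in the bin, and it stays to the left of
every $P'\succ P$. So this is a packing. The vertical edges of broad pieces now lie in
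$(\Sigma+\gamma'\mathbb{Z})\cap[0,1]$, a set of bounded size.

\smallskip\noindent\textbf{Step 3: stacks and rows.}
Cut the bin into columns at these coordinates, slicing tall pieces as needed.
In each column, the broad pieces leave at most $1/\delta$ free rectangles of height above $\delta$.
These \emph{tall boxes} contain all tall pieces. Horizontal lines through the edges of the tall boxes
and rigid items cut the rest of the bin into a bounded number of \emph{wide boxes}. After slicing,
these contain all wide pieces.

Slice each wide box into horizontal slabs at all horizontal edges of its pieces. A slab holds at most
$1/\delta$ pieces, so only a bounded number of multisets of widths occur. Bring together the slabs with
the same multiset, and in each slab sort the pieces by width and push them left.
This yields a bounded number of stacks, each completely filled by pieces.
Tall boxes yield rows in the same way. Each rigid item is a stack of its own.

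\smallskip\noindent\textbf{Step 4: whole items.}
We now have a fractional assignment of wide items to stacks and tall items to rows that misses area at
most $4\eps$. Take an extreme point of the assignment LP that maximizes the assigned area.
By Lemma~\ref{lem:rank}, a bounded number of items are fractional. Delete them; each has area at most
$\delta'$.

The space outside the stacks and rows has area at least that of the small items, and it splits into a
bounded number of rectangles. Use those with both sides at least $\delta'/\eps$ as $\eps$-area
containers, and fill them greedily. If any small items are left over, then each rectangle wastes area
at most $\delta'/\eps$. Delete the leftover items.
The total loss in this step is at most a bounded multiple of $\delta'$, and we choose $\delta'$ to make
it at most $\eps$. All deleted items are light, and there are $O_\eps(1)$ containers.
\end{proof}

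\section{Algorithms for Knapsack and the Configuration LP}\label{app:ks}

The next lemma is essentially known \cite{GGHIKW,KSSks}. We include a proof for our definition of $\F$.

\begin{lemma}\label{lem:ks}
Given $y\in\mathbb{Q}^I_{\ge0}$, we can find in polynomial time a configuration $C$, with a packing,
such that $y(C)\ge(1-O(\eps))\max_{C'\in\F}y(C')$.
\end{lemma}
\begin{proof}
Fix an optimal $C^*\in\F$ and its nonempty containers. Let container $c$ have size $W_c\times H_c$,
and let $w_c$ and $h_c$ be the largest width and height of its items. For an area container, let
$k_c=\lfloor W_c/w_c\rfloor\ge1/\eps$. We may assume $k_c<n$, as otherwise $c$ can be declared a row.
Guess the kinds of the containers, the numbers $w_c,h_c,k_c$, and a separating direction for each pair
of containers. Also guess the set $G$ of the $(K+d)/\eps$ most valuable items of $C^*$, with their
containers and orientations. If $C^*$ has fewer items, take $G=C^*$ and use no others.
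There are polynomially many guesses.

Write an LP whose variables are the positions and side lengths of the containers, together with
assignment variables for triples (item, container, orientation). Items of $G$ are assigned as guessed.
Any other item $i$ is allowed in $c$ only if $y_i\le\min_{i'\in G}y_{i'}$ and its oriented sides are at
most $w_c$ and $h_c$. The constraints are:
\begin{itemize}
\item The containers lie in the bin and are separated as guessed, with $W_c\ge w_c$ and $H_c\ge h_c$.
Area containers also have $W_c\ge k_cw_c$ and $H_c\ge h_c/\eps$.
\item The total height in a stack is at most $H_c$, the total width in a row is at most $W_c$, and the
total area in an area container is at most $(k_c+1)w_cH_c$.
\item Each item is assigned at most once, and each of the $d$ total weights is at most 1.
\end{itemize}
For the right guess, the maximum assigned value is at least $y(C^*)$. Fix the geometric variables at an
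optimum, and take an optimal extreme point in the remaining variables. By Lemma~\ref{lem:rank}, at most
$K+d$ items are fractional. Deleting them loses at most $\eps\,y(G)$.

An area container now holds area at most $(1+\eps)W_cH_c$, in items of width at most $\eps W_c$ and
height at most $\eps H_c$. Sort them by nonincreasing $y_i/a(i)$ and keep the longest prefix of area at
most $(1-\eps)^2W_cH_c$. This keeps a $1-O(\eps)$ fraction of their value, and NFDH packs the prefix.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lp}]
Let $\Lambda$ be the maximum of $\sum_{i\in S}\beta_iy_i$ over all $y\ge0$ with $y(C)\le1$ for $C\in\F$.
For $\lambda=1,2,\dots$, run the ellipsoid method \cite{GLS} on the system
\[ y\in[0,1]^S,\qquad\sum_{i\in S}\beta_iy_i\ge\lambda,\qquad y(C)\le1\ \text{ for all configurations }C, \]
using Lemma~\ref{lem:ks} to look for a violated configuration. If it finds none for a point $y$ that
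meets the other constraints, then $y(C)\le1+O(\eps)$ for all $C\in\F$, so $\lambda\le(1+O(\eps))\Lambda$.
Hence, for some $\lambda\le(1+O(\eps))\Lambda+1$, the run ends with polynomially many configurations that
make the system infeasible. By duality, the covering LP restricted to these configurations and the
singletons has value at most $\lambda$. Let $x$ be its optimal solution.

It remains to compare $\Lambda$ with the maximum over price vectors. Let $y$ attain $\Lambda$.
By Lemma~\ref{lem:half}, $y(B)\le3$ for every configuration $B$. Let $X=\{i:y_i>18\Span(i)\}$.
Lemma~\ref{lem:sp} packs $X$ into at most $6\Span(X)+3$ bins, so $y(X)\le18\Span(X)+9$.
Truncating each $y_i$ at $18\Span(i)$ therefore gives a price vector and loses at most 9.
Finally, $\Lambda\le3m$, so $\|x\|_1=O(m)$.
\end{proof}

\end{document}
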